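# The Dark Z′ Portal on Resonance: Signal Floors beyond Kinetic Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leptophobic dark $Z'$ portal survives mainly near $M_{Z'}=2M_\chi$, where the usual relic density calculation can fail. We derive three lower bounds on the relic abundance from the momentum-dependent Boltzmann equation, with no ansatz for the momentum distribution. The first holds for any elastic scattering, the second is uniform in the resonance width, and the third reduces to the standard freeze-out formula when scattering is fast. They put a floor under the direct detection signal throughout the resonance region, for any dark coupling and any degree of mass tuning, and also for subdominant relics. With $Z$-like quark couplings and $M_{Z'}=1$ TeV, the abundance-weighted cross section is at least $3.1\times10^{-47}\,{\rm cm}^2$. We also obtain a floor for indirect searches, and turn the LZ limit into a ceiling on the $Z'$-quark coupling.

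## 1. Introduction

A thermal relic coupled to quarks through a new vector boson is among the simplest candidates for the dark matter (DM). Alves, Profumo and Queiroz [1] confronted this portal with direct, indirect and collider data, for six DM masses and two quark couplings. They found that the observed abundance could be reconciled with the data only for heavy DM annihilating near the $Z'$ pole. Later studies have confirmed the special role of this region [2,3].

The standard calculation near a pole [4,5] assumes that the DM keeps a thermal momentum distribution. Resonant annihilation, however, is selective in momentum, and it allows couplings so small that elastic scattering may be unable to restore the distribution. The abundance can then change by an order of magnitude [6,7]. It can also go down [8–10], which permits smaller couplings and weaker signals.

The best present treatments solve the phase-space equation numerically, point by point. Di Mauro and Xie [11] do so for $s$-channel mediators with equal dark and visible couplings, and Arcadi et al. [12] for the Higgs portal. Analytic estimates of resonant freeze-out [10,13,14] assume a thermal shape for the distribution. To our knowledge, no lower limit on the signal has been established for the solutions of the phase-space equation.

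Our goal is to supply such a limit. We go beyond earlier work in the following ways:

- We prove bounds on the abundance for an arbitrary bounded velocity-dependent cross section, including inverse annihilation and the distortion that annihilation itself produces.
- We limit how much early kinetic decoupling can add to the standard annihilation integral.
- We cover the resonance region continuously, with independent dark and quark couplings.
- We obtain closed-form floors for direct and indirect detection, Eqs. (22), (23) and (27).

Our tools are the Feynman–Kac formula [15] and the logarithmic Sobolev inequality [16]. We use the latter in the spirit of entropy methods for reaction–diffusion equations [17]. All numbers follow by arithmetic from the formulas shown.

## 2. A Resonant Z′ Portal Model

We take the Lagrangian of Ref. [1], with a common rescaling $0<a\le1$ of the $Z$-quark couplings,

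$$
\mathcal L=-\frac{a\,g}{2C_W}\sum_i\bar q_i\gamma^\mu(g_V^i-g_A^i\gamma_5)q_iZ'_\mu+g_\chi\bar\chi\gamma^\mu(1-\gamma_5)\chi Z'_\mu .\tag{1}
$$

Here $\chi$ is a Dirac fermion with no asymmetry. We write $m=M_\chi\ge40$ GeV and $M=M_{Z'}$. With $g^2/4C_W^2=0.1372$ and $S_W^2=0.231$, the fractional width into quarks, $\gamma_q=\Gamma_q/M$, lies between $0.018a^2$ and $0.0215a^2$. It is at least $0.021a^2$ for $M\ge1$ TeV.

For a pair with relative velocity $w$, let $\epsilon=w^2/4$. The tree-level annihilation cross section is

$$
K(\epsilon)\equiv\sigma w=\frac{A}{(\epsilon-\delta)^2+\gamma^2},\qquad \delta=\frac{M^2}{4m^2}-1,\qquad \gamma=\frac{M\Gamma}{4m^2},\tag{2}
$$

$$
A=\frac{3g_\chi^2\gamma_q}{4m^2}=(1+\delta)\gamma_q^2P,\qquad P\equiv\frac{3g_\chi^2}{\gamma_qM^2}.\tag{3}
$$

About the total width $\Gamma$ we use only $\gamma\ge\gamma_0\equiv(1+\delta)\gamma_q$. We define the resonance region by $|\delta|\le1/2$, or roughly $0.82\le2m/M\le1.41$.

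Normalize the velocity distribution of $\chi$ by $\int f\,d^3v=Y=n_\chi/s$. It obeys the non-relativistic form of the equation of Refs. [6,7],

$$
\partial_tf=\nabla\!\cdot\!\Big[(H+\nu)vf+\frac{\nu T}{m}\nabla f\Big]+C_{\rm self}[f]-s\!\int\!d^3v'\,K\,\big(ff'-f_{\rm eq}f'_{\rm eq}\big).\tag{4}
$$

Primes denote evaluation at $v'$, and $\nu>0$ is the momentum relaxation rate. We have added an optional self-scattering term $C_{\rm self}$, which conserves number and energy and obeys the H-theorem. The function $f_{\rm eq}$ is a Maxwellian with

$$
Y_{\rm eq}=c\,x^{3/2}e^{-x},\qquad x=m/T .
$$

We start from $f=f_{\rm eq}$ at $x=10$, and consider smooth positive solutions that decay rapidly at large velocity.

We assume radiation domination with $g_*=106.75$. Then $c=2.712\times10^{-3}$, $H=1.405\times10^{-18}\,T^2/{\rm GeV}$, and

$$
s\,dt=\mathcal C\,TH\,dt=-\mathcal C\,dT,\qquad \mathcal C=\sqrt{\pi g_*/45}\,M_{\rm Pl}=3.333\times10^{19}\ {\rm GeV}.
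$$

The measured $\Omega h^2=0.120$ [18] corresponds to $mY_{\rm obs}=2.187\times10^{-10}$ GeV. We define

$$
\xi=\frac{Y_\infty}{Y_{\rm obs}},\qquad J_0=\frac1{\mathcal C\,mY_{\rm obs}}=1.372\times10^{-10}\ {\rm GeV}^{-2}.\tag{5}
$$

A viable model has $\xi\le1$.

It remains to find $\nu$. A massless quark of energy $E\ll m$ and chiral coupling $g_{L,R}$ scatters isotropically off $\chi$, with $\sigma_{\rm el}=2g_\chi^2g_{L,R}^2E^2/\pi M^4$. The mean squared momentum transfer is $2E^2$, so

$$
6\nu mT=\sum\int\frac{d^3p}{(2\pi)^3}\,n_F(1-n_F)\,2E^2\sigma_{\rm el}.
$$

Summing $g_{L,R}^2$ over quarks and antiquarks gives $48\pi\gamma_\ell$, where $\gamma_\ell$ is the part of $\gamma_q$ due to the flavors in the plasma. Since $\int E^6n_F(1-n_F)\,dE=31\pi^6T^7/42$,

$$
\nu=\frac{248\pi^4}{21}\,\frac{\gamma_\ell\,g_\chi^2T^6}{mM^4}.\tag{6}
$$

We will use Eq. (6) only as a lower bound, and only above 4 GeV. There the four lightest flavors give $\gamma_\ell\ge0.0143a^2$.

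## 3. Direct Detection

The vector couplings to protons and neutrons are $0.038$ and $-0.5$ in units of $ag/2C_W$. Their average over a xenon nucleus has the square $f_N^2=0.01065a^2$. We quote the spin-independent cross section with the reduced mass replaced by the nucleon mass:

$$
\sigma_{\rm SI}=\frac{m_N^2g_\chi^2f_N^2}{\pi M^4}=\sigma_0\,\gamma_q\frac{P}{J_0},\qquad
\sigma_0=5.3\times10^{-47}\,{\rm cm}^2\;a^2\Big(\frac{\rm TeV}{M}\Big)^2.\tag{7}
$$

We take the local density of $\chi$ to scale with $\xi$, and write the 90% C.L. LZ limit [19] as

$$
\xi\sigma_{\rm SI}\le\kappa\times10^{-47}\,{\rm cm}^2\,(m/{\rm TeV}).\tag{8}
$$

For $m\gg M_Z$ one has $\kappa\simeq3$, as quoted in Ref. [20]. We use this value above about 400 GeV.

A weaker value, $\kappa=5.8$, applies to every $m\ge40$ GeV. It follows from the published limit of $2.2\times10^{-48}\,{\rm cm}^2$ at 40 GeV. At fixed $\xi\sigma_{\rm SI}/m$, a heavier particle needs less speed to produce a given recoil, so it yields at least as many events at every recoil energy.

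## 4. Indirect Detection

Gamma-ray searches probe the cross section at essentially zero velocity, and the flux is proportional to $\xi^2K(0)$. Let $K_*=\sup_{\epsilon\ge0}K$. Equation (2) gives

$$
K(0)=K_*\quad(\delta\le0),\qquad K(0)=\frac{\gamma^2K_*}{\delta^2+\gamma^2}\quad(\delta>0).\tag{9}
$$

Both kinds of signal are therefore bounded from below once we know how small $K_*$ can be without overproducing DM.

## 5. Relic Abundance Bounds

In this section $K$ is any bounded positive function, and $k(T)$ is its Maxwellian average at the plasma temperature.

### 5.1 Bound from the peak cross section

Count the particles present at time $t$ together with all those still to be produced:

$$
N(t)=Y(t)+\Pi(t),\qquad \Pi(t)=\int_t^\infty s\,k\,Y_{\rm eq}^2\,dt'.
$$

Integrating Eq. (4) gives $\dot N=-s\iint Kff'$. Thus $N$ decreases to $Y_\infty$, and $\dot N\ge-sK_*N^2$. For any time $t_0$ it follows that

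$$
\boxed{\;\frac1{Y_\infty}\le\frac1{N(t_0)}+\mathcal C\,K_*T_0\;}\tag{10}
$$

The only property of the elastic terms used here is that they conserve particle number.

### 5.2 Bound from the time spent on resonance

Equation (10) is weak for a narrow resonance, because it lets every pair sit on the peak forever. Expansion and diffusion prevent this.

Suppose that $C_{\rm self}=0$, as in Refs. [6,7], and that $\nu/H$ does not increase with time. Its size is arbitrary. We show that if $N(t_0)\ge eY_\infty$, then for every $K_1\ge0$,

$$
\boxed{\;\frac1{Y_\infty}\le e\,\mathcal C\,T_0\Big[K_1+\frac43\int_0^\infty(K-K_1)_+\frac{d\epsilon}{\epsilon}\Big]\;}\tag{11}
$$

**Reduction to a single pair.** Choose $t_1\ge t_0$ with $N(t_1)=N_1\equiv eY_\infty$. After $t_1$, regard $V=s\int Kf'\,d^3v'$ as a given absorption rate. Equation (4) is then linear. It describes a population of total weight $N_1$, made of the particles present at $t_1$ and those produced later. Each moves according to

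$$
dv=-(H+\nu)v\,dt+\sqrt{2\nu T/m}\;dB,
$$

where $B$ is a Brownian motion.

Let $\tau=\int V\,dt$ along a trajectory. The Feynman–Kac formula and Jensen's inequality give

$$
Y_\infty=N_1\,\mathbb E\,e^{-\tau}\ge N_1e^{-\mathbb E\tau},
$$

so $\mathbb E\tau\ge1$. On the other hand, $f$ is at most the density of the same population without absorption. Therefore $\mathbb E\tau\le N_1\mathcal G$, where

$$
\mathcal G=\sup_{t\ge t_0,\,w}\ \mathbb E_{t,w}\int_t^\infty sK\,dt'
$$

refers to two independent particles with relative velocity $w$ at time $t$. We conclude that $1/Y_\infty\le e\,\mathcal G$.

**Occupation of one relative speed.** Let $p$ be the probability density of $\ln|w|$ at a fixed level $|w|=w_0$. We claim that

$$
\int p\,s\,dt\le\tfrac83\,\mathcal C\,T_0.\tag{12}
$$

Nothing accumulates before the level is first reached. By the strong Markov property we may therefore start the pair on that level.

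From that moment define $R=\exp\int(H+\nu)\,dt$. The vector $Rw/w_0$ is Gaussian, with a mean of unit length and a variance $\Sigma$ per component that satisfies

$$
\frac{d\Sigma}{dR^2}=\frac{2T}{mw_0^2}\,\frac{\nu}{H+\nu},\qquad \Sigma|_{R=1}=0 .
$$

This derivative does not increase with time, and hence neither does $\Sigma/(R^2-1)$. For $\phi=(R-1)/\sqrt\Sigma$ we obtain

$$
d\ln\phi\ge\tfrac12\,d\ln\frac{R-1}{R+1}=\frac{dR}{R^2-1}.\tag{13}
$$

With $n(\phi)=e^{-\phi^2/2}/\sqrt{2\pi}$, integrating the Gaussian over angles gives

$$
p=\frac{R^2}{R-1}\,\phi\,n(\phi)\Big[1-e^{-2R\phi^2/(R-1)^2}\Big].
$$

Put $p_1=2R\,\phi\,n(\phi)/(R^2-1)$. Equation (13) and $H\,dt\le dR/R$ imply

$$
\int p_1H\,dt\le2\int_0^\infty n\,d\phi=1 .
$$

To bound the remainder we use $\phi n\le0.242$, $\phi^3n\le0.463$ and $1-e^{-y}\le\min(1,y)$:

$$
p-p_1\le\frac{R(R+2)}{R+1}\,\phi n<\frac53\quad(R\le6),\qquad
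p\le\frac{2R^3}{(R-1)^3}\,\phi^3n<\frac53\quad(R\ge6).
$$

So $p\le p_1+5/3$ everywhere, and $s\,dt=\mathcal C\,TH\,dt$ gives Eq. (12). Equation (11) follows from $K\le K_1+(K-K_1)_+$ and $d\ln|w|=d\epsilon/2\epsilon$.

**The Breit–Wigner case.** For $\delta>0$ take $K_1=A/\delta^2$ and put $\Delta=\epsilon-\delta$. Only $|\Delta|<\delta$ contributes to the integral. Symmetrizing in $\Delta$ replaces $1/\epsilon$ by $\delta/(\delta^2-\Delta^2)$.

Because $K\Delta^2\le A$, the symmetrized integrand is at most $K/\delta$. The integral is then at most $\pi A/\gamma\delta$. Since $e\,(4\pi/3+1/12)<12$,

$$
\frac1{Y_\infty}\le12\,\mathcal C\,T_0\,\frac{A}{\gamma\delta}\qquad(\delta\ge12\gamma).\tag{14}
$$

The area of the resonance, $\pi A/\gamma$, has replaced its height, $A/\gamma^2$. This dependence on the width is optimal. In kinetic equilibrium, a narrow resonance gives $\int_0^{T_f}k\,dT=2\pi m(A/\gamma)\,{\rm erfc}\sqrt{x_f\delta}$ [5], where $T_f=m/x_f$ is the freeze-out temperature.

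### 5.3 Bound from entropy production

When scattering is fast we can also recover the standard numerical coefficient. Self-scattering is allowed here.

Choose $10\le x_1\le x_2$, with $T_j=m/x_j$, and constants $\eta$ and $u_1$ such that

$$
\eta\ge\frac{sK_*}{\nu}\ \ \text{for }x\le x_2,\qquad u_1\ge\max\Big\{10\eta,\ \frac{\sqrt e}{Y_{\rm eq}(x_1)}\Big\}.
$$

Define

$$
L=\ln\Big(1+\frac{6c\,x_2^{3/2}u_1^2}{\eta}\Big),\qquad
U=\exp\Big(\int_{x\le x_2}\frac{3H^2}{\nu}dt\Big)\Big[u_1+\frac23\eta L+\mathcal C\!\int_{T_2}^{T_1}\!k\,dT\Big].
$$

We show that if $\nu\ge40xH$ at all $x\le x_2$ for which $Y_{\rm eq}\ge1/U$, then

$$
\boxed{\;\frac1{Y_\infty}\le U+\mathcal C\,K_*T_2\;}\tag{15}
$$

The idea is that annihilation in excess of the thermal rate uses up relative entropy, and elastic scattering keeps that entropy in short supply.

**Evolution of the shape.** Let $\rho$ be the normalized distribution of $z=v\sqrt{m/T}$, and let $G$ be the unit Gaussian. Define

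$$
D=\int\rho\ln\frac\rho G,\qquad I=\int\rho\,\Big|\nabla\ln\frac\rho G\Big|^2,
$$

$$
u=\frac1Y,\qquad y=u^2Y_{\rm eq}^2,\qquad r=\frac1k\iint K\rho\rho' .
$$

The number equation reads $\dot u=sk(r-y)\le sK_*$.

Expansion and scattering on the plasma contribute $-\nu I+\frac H2(3-\langle z^2\rangle)$ to $\dot D$. Integration by parts gives

$$
3-\langle z^2\rangle=-\int\rho\,z\cdot\nabla\ln\frac\rho G\le\sqrt{\langle z^2\rangle I}\,.
$$

The left side is positive only if $\langle z^2\rangle<3$, so it never exceeds $\sqrt{3I}$. We now use

$$
\frac H2\sqrt{3I}\le\frac{\nu I}{8}+\frac{3H^2}{2\nu}
$$

and the Gaussian logarithmic Sobolev inequality, $I\ge2D$ [16]. This contribution to $\dot D$ is then at most $-\frac74\nu D+3H^2/2\nu$. Self-scattering cannot increase $D$.

Annihilation and production contribute

$$
-\frac{sk}{u}\Big[\tfrac12\big\langle(X-y)\ln X\big\rangle_K-(r-y)D\Big],\qquad X=\frac{\rho\rho'}{GG'} .
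$$

Here $\langle\cdot\rangle_K$ is the average with probability density $KGG'/k$, so that $\langle X\rangle_K=r$. The function $(X-y)\ln X$ is convex. Jensen's inequality therefore yields

$$
\dot D\le\frac{\dot u}{u}\Big(D-\frac12\ln r\Big)-\frac74\nu D+\frac{3H^2}{2\nu}.\tag{16}
$$

**A rough limit on $D$.** Consider

$$
F=\int\Big[f\ln\frac f{f_{\rm eq}}-f+f_{\rm eq}\Big]=YD+\Big[Y\ln\frac Y{Y_{\rm eq}}-Y+Y_{\rm eq}\Big].
$$

Both terms on the right are non-negative. By detailed balance, no collision term increases $F$. The expansion contributes at most

$$
\tfrac32HY+(x-\tfrac32)H(Y-Y_{\rm eq})\le xHY,
$$

so $dF/dx\le Y$. Young's inequality gives

$$
xY\le Y\ln(Y/Y_{\rm eq})-Y+Y_{\rm eq}e^x\le F+c\,x^{3/2}.
$$

Hence $d(F/x)/dx\le c\,x^{-1/2}$. Since $F$ starts at zero,

$$
YD\le F\le2c\,x^{3/2}.\tag{17}
$$

**A Lyapunov function.** Suppose that $u$ exceeds $U$ before $x_2$. It starts below $u_1$. There is therefore an interval $[t_a,t_b]$ on which $u_1\le u<\sqrt e\,U$, with $u(t_a)=u_1$ and $u(t_b)>U$. On this interval define

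$$
\ell=\max(1,\ln y),\qquad W=\frac{2uD}{\ell},\qquad \Psi=u+\lambda\ln\Big(1+\frac W\lambda\Big),\qquad\lambda=\frac23\eta .
$$

From Eq. (16), at almost every time,

$$
\dot W\le\Big(\frac{2\dot u}u-\frac{\dot\ell}\ell-\frac74\nu\Big)W-\frac{\dot u\ln r}{\ell}+\frac{3H^2u}{\nu}.
$$

The bracket is at most $-3\nu/2$, as can be seen in two cases:

- Where $\ell=1$, we have $\dot\ell=0$ and $2\dot u/u\le2\nu\eta/u_1\le\nu/5$.
- Where $y>e$, we have $Y_{\rm eq}>1/U$, so $2xH\le\nu/20$. Also $\dot\ell=2\dot u/u-(2x-3)H$. Thus $2\dot u/u-\dot\ell/\ell\le\nu/5+\nu/20=\nu/4$.

Put $\omega=(1+W/\lambda)^{-1}\in(0,1]$, so that $\omega W=\lambda(1-\omega)$. Then

$$
\dot\Psi\le\omega\,sk\,(r-y)\Big(1-\frac{\ln r}{\ell}\Big)+(1-\omega)(\dot u-\nu\eta)+\frac{3H^2}{\nu}\Psi .\tag{18}
$$

The second term is non-positive by the choice of $\eta$.

For $y\ge e$ the first term is also non-positive, since it has the sign of $(r-y)(\ln y-\ln r)$. This covers all $x\le x_1$, by the choice of $u_1$. For $y<e$ the first term is negative if $r>e$, and is otherwise at most $sk\,r(1-\ln r)\le sk$. Therefore

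$$
\dot\Psi\le sk\,\theta(x-x_1)+\frac{3H^2}{\nu}\Psi .
$$

Equation (17) gives $\Psi(t_a)\le u_1+\lambda L$. Grönwall's inequality then gives $u(t_b)\le\Psi(t_b)\le U$, a contradiction. So $u(x_2)\le U$, and integrating $\dot u\le sK_*$ after $x_2$ proves Eq. (15).

**Comparison with the standard formula.** Take $\nu=H(T/T_d)^4$, $T_2=3T_d$, $\eta=\mathcal CK_*T_d/27$ and $u_1=10\eta+\sqrt e/Y_{\rm eq}(x_1)$. Under the hypotheses above, Eq. (15) gives

$$
\frac1{Y_\infty}\le1.01\Big[\frac{\sqrt e}{Y_{\rm eq}(x_1)}+\mathcal C\!\int_0^{T_1}\!k\,dT\Big]+(3.4+0.025L)\,\mathcal C\,K_*T_d .\tag{19}
$$

The bracket is the usual freeze-out formula, and $L$ is of order 30–40 for TeV-scale DM. Apart from the 1% factor, all departures from kinetic equilibrium together can add at most about $4.4\,\mathcal CK_*T_d$ to it.

## 6. Complementary Results: Direct, Indirect and Collider Searches

From now on we assume $\xi\le1$, and write $\hat M=M/{\rm TeV}$.

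### 6.1 Floors for arbitrary masses and couplings

We first show that $N(t_0)\ge20Y_{\rm obs}$ at

$$
x_0=\max\{10,\ 16+\ln(\Gamma_q/{\rm GeV})\}.\tag{20}
$$

At $x=10$ this holds because $Y_{\rm eq}=3.9\times10^{-6}$. Applying Eq. (10) at that time gives $\mathcal CK_*m\ge9.5/Y_{\rm obs}$.

Now suppose $x_0>10$. The thermal mean and variance of $\epsilon$ are $3/2x$ and $3/2x^2$, so $\langle(\epsilon-\delta)^2\rangle\le0.4375$ for $x\ge10$. Jensen's inequality gives

$$
\frac{k}{K_*}\ge\frac{\gamma^2}{0.4375+\gamma^2}\ge\frac{\gamma_0^2}{0.44}.
$$

Using $\gamma_0m\ge\Gamma_q/\sqrt8$, we find

$$
\frac{\Pi(t_0)}{Y_{\rm obs}}=\frac{\mathcal Cmc^2}{Y_{\rm obs}}\int_{x_0}^\infty k\,x\,e^{-2x}dx\ \ge\ 107\Big(\frac{c\,\Gamma_qe^{-x_0}}{\sqrt8\,mY_{\rm obs}}\Big)^2>20,
$$

as required. Equations (10) and (14) now give

$$
\xi K_*\ge0.95\,x_0J_0\max\{1,\ \delta/12\gamma\}.\tag{21}
$$

For $\delta\ge0$ we insert $K_*=A/\gamma^2$ and $\gamma\ge\gamma_0$. For $\delta<0$ we insert $K_*=A/(\delta^2+\gamma^2)$ and use

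$$
\frac{\delta^2+\gamma_0^2}{1+\delta}\ge2\sqrt{1+\gamma_q^2}-2\ge\gamma_q^2\Big(1-\frac{\gamma_q^2}4\Big).
$$

The last factor differs from one by less than $2\times10^{-4}$, and our rounding absorbs it. With Eqs. (3) and (7) we arrive at the main result,

$$
\boxed{\;\xi\sigma_{\rm SI}\ge0.95\,x_0\,\sigma_0\times
\begin{cases}\max\{\gamma_q,\ \delta/12\},&\delta\ge0,\\[2pt]
\max\{\gamma_q,\ \delta^2/[(1+\delta)\gamma_q]\},&\delta<0.\end{cases}\;}\tag{22}
$$

The right side does not contain $g_\chi$, and no tuning of $\delta$ makes it vanish. The entry $\delta/12$ requires the hypotheses of Section 5.2. The other entries hold for any elastic scattering.

For indirect detection, Eqs. (9) and (21) give $\xi K(0)\ge0.95x_0J_0$ when $\delta\le0$. When $\delta>0$ there is an extra factor $\gamma\max\{\gamma,\delta/12\}/(\delta^2+\gamma^2)$. This factor grows with $\gamma$ and falls with $\delta$, so it exceeds $\gamma_q/6.1$. Under the hypotheses of Section 5.2, the whole resonance region therefore obeys

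$$
\xi K(0)\ge2.4\times10^{-28}\,x_0\gamma_q\ {\rm cm^3/s}.\tag{23}
$$

### 6.2 TeV mediators with $1/2\le a\le1$

This range includes both couplings studied in Ref. [1]. For $\hat M\ge1$, Eq. (15) gives a stronger floor close to the pole. Put $\hat P=P/J_0$ and $\zeta=a^4\hat M\ge1/16$.

We have $K_*\le P$, up to the negligible factor just mentioned, so Eq. (21) implies $\hat P\ge16.7$. Equation (6) gives

$$
\frac\nu H\ge7.6\times10^8\,\frac{\zeta\hat P}{x^4}.\tag{24}
$$

We choose

$$
x_1=23.5+\ln\hat M,\quad x_2=100\,\zeta^{1/4},\quad \eta=\frac{1.32\times10^{-3}}{\zeta^{1/4}\,Y_{\rm obs}},\quad u_1=\frac{0.046}{Y_{\rm obs}}.\tag{25}
$$

Because $M/\sqrt6\le m\le M/\sqrt2$, these values meet the conditions on $\eta$ and $u_1$, and $T_2>4$ GeV.

The exponential in $U$ is below $1.006$. Using $\hat M\le16\zeta$, we also find $L\le35+\frac{13}8\ln\zeta$. The resulting bound on $\eta L\,Y_{\rm obs}$ is largest at $\zeta=1/16$, and gives $\frac23\eta L\le0.054/Y_{\rm obs}$.

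Next we bound $k$. The variable $q=x\epsilon$ has thermal density $2\sqrt{q/\pi}\,e^{-q}$. Its maximum is $\sqrt{2/\pi e}$, and its square integrates to $1/\pi$.

For $\delta\ge0$, $K$ lies below a Lorentzian in $q$ of height $P/(1+\delta)$ and half-width $\gamma_0x$. For $\delta<0$ it lies below the Lorentzian with $\delta=0$, by the inequality preceding Eq. (22). Using either Cauchy–Schwarz or the maximum of the density,

$$
k\le P\min\Big\{\sqrt{\gamma_qx/2},\ \sqrt{2\pi/e}\;\gamma_qx\Big\}.
$$

It follows that $\mathcal C\int_{T_2}^{T_1}k\,dT\le\hat PQ/Y_{\rm obs}$, where

$$
Q=\min\Big\{\sqrt{2\gamma_q}\,\big(x_1^{-1/2}-x_2^{-1/2}\big),\ \sqrt{2\pi/e}\;\gamma_q\ln\frac{x_2}{x_1}\Big\}<0.043 .\tag{26}
$$

We must still check that $\nu\ge40xH$. Put $\Theta=\hat M\hat P/16.7\ge1$. The estimates above give

$$
UY_{\rm obs}\le1.006\,(0.1+\hat PQ)\le\hat P/16.7 .
$$

So $Y_{\rm eq}\ge1/U$ requires $Y_{\rm eq}\ge3\times10^{-13}/\Theta$. This implies $x\le28+1.06\ln\Theta$, and hence $x^5\le1.73\times10^7\,\Theta$. Equation (24) guarantees $\nu\ge40xH$ whenever $x^5\le1.98\times10^7\,\Theta$, so the hypothesis holds.

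Equation (15) now reads $1/\xi\le1.006\,(0.1+\hat PQ)+\hat P/x_2$. With $\xi\le1$ and Eq. (7),

$$
\boxed{\;\xi\sigma_{\rm SI}\ge\frac{0.89\,\gamma_q\,\sigma_0}{Q+1/x_2}\;}\tag{27}
$$

Table 1 lists the floors. They increase with $\gamma_q$, so we evaluate them at $\gamma_q=0.021a^2$.

| $a$ | $M$ (TeV) | Eq. (22) | Eq. (27) | LZ limit at $m=M/2$ |
|---|---|---|---|---|
| 1 | 1 | $2.0\times10^{-47}$ | $3.1\times10^{-47}$ | $1.5\times10^{-47}$ |
| 1 | 2 | $5.2\times10^{-48}$ | $7.9\times10^{-48}$ | $3\times10^{-47}$ |
| 1 | 4 | $1.3\times10^{-48}$ | $2.0\times10^{-48}$ | $6\times10^{-47}$ |
| 0.5 | 1 | $1.1\times10^{-48}$ | $2.3\times10^{-48}$ | $1.5\times10^{-47}$ |
| 0.5 | 2 | $3.0\times10^{-49}$ | $6.4\times10^{-49}$ | $3\times10^{-47}$ |
| 0.5 | 4 | $7.8\times10^{-50}$ | $1.7\times10^{-49}$ | $6\times10^{-47}$ |

*Table 1. Lower bounds on $\xi\sigma_{\rm SI}$ in cm², valid for every $g_\chi$ and every $|\delta|\le1/2$ with $\xi\le1$.*

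### 6.3 The resonance in light of LZ and collider searches

Combining Eqs. (8) and (22) gives necessary conditions from which the dark coupling has dropped out. For $2m\le M$,

$$
a^4\le\frac{5.6\,\kappa}{x_0}\hat M^3,\qquad a^2\delta\le\frac{1.2\,\kappa}{x_0}\hat M^3 .\tag{28}
$$

For $2m>M$, whatever the two couplings,

$$
|\delta|\le0.036\,\hat M^{3/2}.\tag{29}
$$

For example, take $M=100$ GeV and $2m\le M$. Equation (28) requires $a<0.23$, and $a<0.08$ if $\delta\ge0.1$. A universal vector coupling giving the same hadronic width would be $g_q\simeq0.21a$, so these limits correspond to $g_q\lesssim0.05$ and $g_q\lesssim0.017$.

For $a=1$, Eqs. (22), (27) and (29) exclude the entire resonance region for $M\le1.25$ TeV, even as a subdominant component. This includes the pole at $m=500$ GeV, one of the two masses for which Ref. [1] reported viable points.

Dijet searches reach higher masses at $a=1$ when the $Z'$ decays mainly to quarks [21]. Our limits are independent of the branching fractions. They also work in the other direction: a collider measurement of $M$ and $a$ would fix a minimum recoil rate for any resonant thermal relic in this model.

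## 7. Conclusions

We have derived three lower bounds on the relic abundance directly from the phase-space Boltzmann equation. In the dark $Z'$ portal they give explicit floors for the direct and indirect signals across the resonance region. Changing the dark coupling, tuning the masses or losing kinetic equilibrium cannot evade them. The direct detection floor also holds for subdominant relics. Equations (10), (11) and (15) apply to other mediators as well.

The bounds are exact statements about Eqs. (2) and (4). As descriptions of nature they inherit the non-relativistic, fixed-width and constant-$g_*$ approximations. Equations (11) and (15) also rely on the Fokker–Planck form of the scattering term. Like Ref. [1] we work at tree level, and running of the couplings [22] would rescale $\sigma_0$.

We have not closed the resonance. Heavier mediators and smaller quark couplings remain compatible with our floors. Nor do we claim that the floors are attained: Eq. (14) is at least an order of magnitude above the equilibrium integral, and it does not capture the Boltzmann suppression at $x_f\delta\gg1$. The floors do specify a sensitivity at which a null result excludes the resonance for a given $Z'$ mass and quark coupling.
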